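\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}^{d}}
\newcommand{\ZZ}{\mathbb{Z}^{d}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ef}{\mathbf{f}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bth}{\boldsymbol{\theta}}
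\newcommand{\bet}{\boldsymbol{\eta}}

\begin{document}

\title{Conditioning the multitype Galton-Watson process on its total progeny: a proof by exchange of subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A multitype Galton-Watson process conditioned on a large total progeny, with suitable type proportions, converges to the $Q$-process of an associated critical process. We give a short proof of this theorem of P\'enisson, based on replacing one small subtree of the genealogy by another. It uses neither a formula for the law of the total progeny nor a local limit theorem, and it requires only first moments of the critical process.
\end{abstract}

\section{Introduction}

The object of this note is a $d$-type Galton-Watson (GW) process conditioned on the event $\{\N=\n\}$, where the total progeny $\N$ counts all individuals, type by type. The main result of P\'enisson \cite{Pen16}, which extends the monotype theorem of Kennedy \cite{Ken75}, states that when $\n$ grows in the appropriate direction, the conditioned process converges to the $Q$-process of an associated critical process. Our aim is to prove this by elementary means.

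We know of two earlier proofs. Both start from the determinantal formula for the law of $\N$ \cite{Good75,ChauLiu16}. In \cite{Pen16}, this formula is estimated with a local limit theorem for nonidentically distributed vectors, under moments of order $d+1$. Abraham, Delmas and Guo \cite{ADG18} need only first moments and aperiodicity. They combine the formula with a strong ratio theorem for random walks on $\ZZ$, which they derive from a uniform version of Gnedenko's local theorem and a study of the Legendre-Laplace transform. Bernard and Stephenson \cite{BS26} have recently found a short argument for conditionings that involve only the individuals of the ancestor's type, but it does not cover the event $\{\N=\n\}$.

After fixing the setting, we recall in Section \ref{sec:classical} the only three results that we take for granted: the Perron-Frobenius theorem, the extinction of critical processes, and the Azuma-Hoeffding inequality.

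The theorem is stated and proved in Section \ref{sec:total}, under the weaker assumptions of \cite{ADG18} and for any initial population. Instead of computing $\PP(\N=\n)$, we compare its values at neighboring points. If this probability is not exponentially small, then each finite tree appears in the conditioned genealogy with its natural frequency. Exchanging one such subtree for another then shows that a bounded shift of $\n$ changes the probability by a factor tending to $1$. The same fact serves to spread subexponential lower bounds from point to point, until they cover the direction of interest. Finally, Fatou's lemma identifies the dependence on the initial population, which in the earlier proofs comes from the determinant.

Several of these ideas have a history. Deriving a ratio limit theorem from local replacements of frequent patterns goes back to Kesten's work on self-avoiding walks \cite{Kes63} (see also \cite{Mad99}), and Neveu's proof of the strong ratio theorem for random walks \cite{Nev63} is in the same spirit. Subtree frequencies were studied by Aldous \cite{Ald91}, and our Lemma \ref{lem:freq} is a variant of Lemma 1 of Stufler \cite{Stu22}. For monotype trees, the passage from ratio limits to local convergence is developed in \cite{AD14,He15}. The reduction to the critical case is that of \cite{Ken75,Pen16}. What we believe to be new is the way in which Lemmas \ref{lem:ratio} and \ref{lem:lower} and Proposition \ref{prop} replace all explicit information on the law of $\N$.

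\subsection{Notation}

Vectors are rows, $\e_1,\ldots,\e_d$ is the canonical basis, and $\mathbb{N}=\{0,1,\ldots\}$. Inequalities between vectors and the integer part $\lfloor\x\rfloor$ are taken coordinatewise. We put $|\x|=\sum_i|x_i|$ and $\x^{\y}=\prod_i x_i^{y_i}$. In asymptotic statements, $\n$ runs through a sequence in $\ZZ$ with $|\n|\to+\infty$, whose index is omitted.

\subsection{Multitype GW processes}

Let $(\X_k)_{k\geqslant0}$ be a $d$-type GW process with offspring distributions $p_1,\ldots,p_d$ on $\NN$, generating functions $\ef=(f_1,\ldots,f_d)$ and mean matrix $\M$. Under $\PP_{\x}$ it starts from $\X_0=\x$. Its total progeny is $\N=\sum_{k\geqslant 0}\X_k$.

The genealogy of the process is a forest of ordered trees, in which we list the ancestors, and the children of each individual, by nondecreasing type. The \emph{size} $\N(\varphi)\in\NN$ of a finite forest $\varphi$ counts its individuals by type. Its \emph{weight} is
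\[
w(\varphi)=\prod_{\alpha\in\varphi}p_{i(\alpha)}\big(\ka(\alpha)\big),
\]
where $i(\alpha)$ is the type of the individual $\alpha$ and $\ka(\alpha)$ is its offspring vector. If $\varphi$ has ancestors $\x$, then $w(\varphi)$ is the $\PP_{\x}$-probability that the genealogy equals $\varphi$.

\subsection{Basic assumptions}

We work under the following two assumptions.
\begin{enumerate}
\item[$(H_1)$] The matrix $\M$ is finite and some power of it has positive entries. The process is nonsingular, that is, it is not the case that every individual has exactly one child almost surely.
\item[$(H_2)$] The differences $\ka-\ka'$, where $p_i(\ka)p_i(\ka')>0$ for some $i$, generate the group $\ZZ$.
\end{enumerate}
The process is \emph{critical} if the Perron root of $\M$ is $1$. In that case $\bu>\z$ and $\bv>\z$ denote the vectors such that $\M\bu^T=\bu^T$, $\bv\M=\bv$ and $|\bu|=\bu\cdot\bv=1$.

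\subsection{The associated process}

Given $\ba>\z$ with $\ef(\ba)$ finite, the \emph{associated process} $(\overline{\X}_k)_{k\geqslant0}$ with respect to $\ba$ has offspring distributions
\[
\overline{p}_i(\ka)=\frac{\ba^{\ka}p_i(\ka)}{f_i(\ba)},\qquad i=1,\ldots,d.
\]
All quantities attached to it carry a bar. Since $\overline{p}_i$ and $p_i$ have the same support, it inherits $(H_1)$ and $(H_2)$ as soon as $\overline{\M}$ is finite. Our last assumption is the following.
\begin{enumerate}
\item[$(H_3)$] For some $\ba>\z$, the associated process with respect to $\ba$ is critical.
\end{enumerate}

\section{Classical results}
\label{sec:classical}

\subsection{Critical processes (\cite{AthNey}, Chapter V)}
\label{sec:critical}

Consider a critical process satisfying $(H_1)$. It dies out almost surely. By the Perron-Frobenius theorem, the eigenvalue $1$ of $\M$ is simple and $\M^k$ converges to the positive matrix $\bu^T\bv$. We shall use three immediate consequences.
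\begin{enumerate}
\item[(a)] For all $\x$, $k$ and $i$, we have $\EE_{\x}(\X_k\cdot\bu)=\x\cdot\bu$ and $\EE_{\e_i}(N_i)=\sum_k(\M^k)_{ii}=+\infty$.
\item[(b)] If $\bth\M\leqslant\bth$, then $\bth$ is a multiple of $\bv$. Indeed, the nonnegative vector $\bth-\bth\M$ is orthogonal to $\bu>\z$, so it vanishes. Likewise, if $\M\bet^T\leqslant\bet^T$, then $\bet$ is a multiple of $\bu$.
\item[(c)] For each $\x\in\NN$ there is some $k$ with $\PP_{\e_1}(\X_k\geqslant\x)>0$. Indeed, $\X_k\cdot\bu$ has constant positive mean and tends to $0$ almost surely, so it is not uniformly bounded. Some generation thus contains at least $|\x|$ individuals with positive probability. If $\M^r$ is positive, each of them can have a descendant of any prescribed type $r$ generations later.
\end{enumerate}

\subsection{The Azuma-Hoeffding inequality (\cite{Azu67})}

If $S$ is a sum of at most $L$ martingale differences, each bounded by $1$ in absolute value, then for every $\lambda>0$,
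\begin{equation}\label{azuma}
\PP(|S|\geqslant\lambda)\leqslant 2e^{-\lambda^2/(2L)}.
\end{equation}

\section{Conditioning on the total progeny}
\label{sec:total}

\begin{theorem}\label{thm}
Let $(\X_k)_{k\geqslant0}$ satisfy $(H_1)$--$(H_3)$, let $\x_0\in\NN\setminus\{\z\}$, and suppose that $|\n|\to+\infty$ with $\n/|\n|\to\overline{\bv}/|\overline{\bv}|$. Then $\PP_{\x_0}(\N=\n)>0$ eventually, and for all $k_1\leqslant\ldots\leqslant k_j$ in $\mathbb{N}$ and $\x_1,\ldots,\x_j\in\NN$,
\begin{equation}\label{main}
\PP_{\x_0}\big(\X_{k_1}=\x_1,\ldots,\X_{k_j}=\x_j\mid\N=\n\big)\longrightarrow
\frac{\x_j\cdot\overline{\bu}}{\x_0\cdot\overline{\bu}}\,
\PP_{\x_0}\big(\overline{\X}_{k_1}=\x_1,\ldots,\overline{\X}_{k_j}=\x_j\big).
\end{equation}
\end{theorem}

The right-hand side of \eqref{main} is the law of the $Q$-process of $(\overline{\X}_k)_{k\geqslant0}$.

\begin{remark}$ $
\begin{itemize}
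\item The main theorem of \cite{Pen16} (Theorem 3 in the arXiv version) is the case $\n=\lfloor n\overline{\bv}\rfloor$, $n\to+\infty$. Its assumption $(A_1)$ contains $(H_1)$, and its assumption $(A_4)$ is $(H_3)$. Its assumption $(A_5)$ says that each $\e_j$ is one of the differences in $(H_2)$, so it implies $(H_2)$. Its assumption $(A_6)$, on moments of order $d+1$ and positive-definite covariances, is not needed.
\item We prove \eqref{main} for the whole genealogy up to a fixed generation. For a single ancestor, this is the local convergence to Kesten's tree established in \cite{ADG18}.
\item The method gives only ratios of probabilities. It does not recover the exact order $n^{-d/2-1}$ of $\PP_{\x_0}(\N=\lfloor n\bv\rfloor)$, which is obtained in \cite{Pen16} for critical processes under $(A_6)$.
\end{itemize}
\end{remark}

We begin with the usual reduction to the critical case.

\begin{lemma}\label{lem:tilt}
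For all $\x,\n\in\NN$, the probabilities $\PP_{\x}(\N=\n)$ and $\PP_{\x}(\overline{\N}=\n)$ are both zero or both positive. In the latter case, the genealogies of the two processes have the same conditional law given these events.
\end{lemma}

\begin{proof}
In a forest $\varphi$ with ancestors $\x$ and size $\n$, the offspring vectors add up to $\n-\x$. Hence $\overline{w}(\varphi)=\ba^{\n-\x}\,w(\varphi)/\ef(\ba)^{\n}$, and the factor does not depend on $\varphi$.
\end{proof}

From now on, the process is therefore critical and satisfies $(H_1)$ and $(H_2)$. We set
\[
Z_{\x}(\n)=\PP_{\x}(\N=\n),\qquad \x\in\NN,\ \n\in\ZZ.
\]
A sequence $\n$ is called \emph{typical} if $\n/|\n|\to\bv/|\bv|$, and \emph{$\x$-subexponential} if $Z_{\x}(\n)=e^{-o(|\n|)}$. The theorem will follow from the next statement.

\begin{proposition}\label{prop}
Let $Z(\n)=\sum_{i}v_iZ_{\e_i}(\n)$. Along any typical sequence, $Z(\n)>0$ eventually, and for all $\x\in\NN$ and $\s\in\ZZ$,
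\[
\frac{Z_{\x}(\n+\s)}{Z(\n)}\longrightarrow\x\cdot\bu.
\]
\end{proposition}

We first count subtrees (Lemma \ref{lem:freq}). We deduce that subexponential sequences are typical and that the shift $\s$ is harmless along them (Lemma \ref{lem:ratio}), and then that typical sequences are subexponential (Lemma \ref{lem:lower}).

Let $\T_i$ be the set of finite trees of positive weight whose root has type $i$. Since extinction is certain, $\sum_{t\in\T_i}w(t)=1$. The \emph{subtree} of an individual consists of this individual and all its descendants. We write $F_t$ for the number of individuals whose subtree is $t$.

\begin{lemma}\label{lem:freq}
If $\n$ is $\x$-subexponential and $t\in\T_i$, then $\EE_{\x}(F_t\mid\N=\n)=w(t)n_i+o(|\n|)$.
\end{lemma}

\begin{proof}
Reveal the offspring vectors in depth-first order, and let $\mathcal{F}_l$ be generated by the first $l-1$ of them. This $\sigma$-field determines whether there is an $l$-th individual, and its type. Put
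\[
D_l=\1_{\{\text{the $l$-th individual has subtree }t\}}-w(t)\1_{\{\text{the $l$-th individual has type }i\}},
\]
with $D_l=0$ if there is no such individual. Then $|D_l|\leqslant1$, and $\EE_{\x}(D_l\mid\mathcal{F}_l)=0$ by the branching property. Moreover $D_l$ is $\mathcal{F}_{l+r}$-measurable, where $r=|\N(t)|$, since $r$ steps of the exploration decide whether a subtree equals $t$. Along each residue class modulo $r$, the $D_l$ are thus martingale differences. Applying \eqref{azuma} to each class gives, for every $\varepsilon>0$,
\[
\PP_{\x}\bigg(\Big|\sum_{l=1}^{|\n|}D_l\Big|\geqslant\varepsilon|\n|\bigg)\leqslant 2r\,e^{-\varepsilon^2|\n|/(2r^2)}=o\big(Z_{\x}(\n)\big).
\]
On $\{\N=\n\}$ the sum equals $F_t-w(t)n_i$, which is at most $|\n|$ in absolute value. The result follows.
\end{proof}

To exchange subtrees, we look at what is left when one of them is cut off. A \emph{budded forest} is a finite forest with one marked childless individual, the \emph{bud}, which is left out when computing the size and the weight. Let $B_{\x,i}(\s)$ be the total weight of the budded forests with ancestors $\x$, a bud of type $i$, and size $\s$. Planting $t\in\T_i$ at the bud is a bijection from these forests onto the forests of size $\s+\N(t)$ with a marked subtree equal to $t$, and it multiplies weights by $w(t)$. Therefore
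\begin{equation}\label{cut}
w(t)\,B_{\x,i}\big(\n-\N(t)\big)=\EE_{\x}\big(F_t\1_{\{\N=\n\}}\big)\leqslant|\n|\,Z_{\x}(\n).
\end{equation}

\begin{lemma}\label{lem:ratio}
Every $\x$-subexponential sequence $\n$ is typical, and satisfies for all $t\in\T_i$ and $\s\in\ZZ$
\begin{align}
B_{\x,i}\big(\n-\N(t)\big)&\sim n_iZ_{\x}(\n),\label{bud}\\
Z_{\x}(\n+\s)&\sim Z_{\x}(\n).\label{ratio}
\end{align}
\end{lemma}

\begin{proof}
Let $\ka(t)$ be the offspring vector of the root of $t$. An individual has at most one parent, so $\sum_tF_t\,\ka(t)\leqslant\N$. Take the expectation given $\N=\n$ and divide by $|\n|$. By Lemma \ref{lem:freq} and Fatou's lemma, any limit point $\bth$ of $\n/|\n|$ satisfies
\[
\bth\geqslant\sum_{i=1}^d\theta_i\sum_{t\in\T_i}w(t)\,\ka(t)=\bth\M.
\]
By (b) of Subsection \ref{sec:critical}, $\bth=\bv/|\bv|$, so $\n$ is typical. In particular $n_i$ is of order $|\n|$, and \eqref{bud} follows from \eqref{cut} and Lemma \ref{lem:freq}.

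Now take $t,t'\in\T_i$ and put $\n'=\n-\N(t)+\N(t')$, so that
\[
B_{\x,i}\big(\n'-\N(t')\big)=B_{\x,i}\big(\n-\N(t)\big).
\]
By \eqref{cut} for $(\n',t')$ and \eqref{bud} for $(\n,t)$, the ratio $Z_{\x}(\n')/Z_{\x}(\n)$ stays away from $0$. Hence $\n'$ is $\x$-subexponential too, and \eqref{bud} applies to both sides of the last display. This gives $Z_{\x}(\n')\sim Z_{\x}(\n)$. We may repeat the argument from $\n'$ and we may swap $t$ and $t'$. So \eqref{ratio} holds for all $\s$ in the group $\Lambda$ generated by the differences $\N(t')-\N(t)$, where $t$ and $t'$ have the same root type.

It remains to check that $\Lambda=\ZZ$. Fix trees $t_j\in\T_j$, and let $\psi(\ka)=\sum_jk_j\N(t_j)$ for $\ka\in\ZZ$. If $p_i(\ka)>0$, then a root of type $i$ carrying $k_j$ copies of $t_j$ for each $j$ is a tree of $\T_i$. Comparing it with $t_i$, we get
\begin{equation}\label{group}
\e_i+\psi(\ka)-\psi(\e_i)\in\Lambda.
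\end{equation}
Subtracting two such relations shows that $\psi(\ka-\ka')\in\Lambda$ whenever $p_i(\ka)p_i(\ka')>0$. Thus $\psi(\ZZ)\subset\Lambda$ by $(H_2)$, and \eqref{group} then gives $\e_i\in\Lambda$ for every $i$.
\end{proof}

\begin{lemma}\label{lem:lower}
Every typical sequence $\n$ is $\x$-subexponential, for each $\x\in\NN\setminus\{\z\}$.
\end{lemma}

\begin{proof}
Choose $i$ with $x_i\geqslant1$ and $\s_0$ with $Z_{\x-\e_i}(\s_0)>0$. Since $Z_{\x}(\n)\geqslant Z_{\x-\e_i}(\s_0)Z_{\e_i}(\n-\s_0)$ and $\n-\s_0$ is typical, we may assume that $\x=\e_i$. Fix $t\in\T_i$ and write $B=B_{\e_i,i}$. We find a subexponential sequence $\n'$ close to $\n$, and then walk from $\n'$ to $\n$.

By (a), $\sum_{\bz}|\bz|Z_{\x}(\bz)=+\infty$, whereas $\sum_{\bz\neq\z}|\bz|^{-d-1}<+\infty$. So $Z_{\x}(\bz)\geqslant|\bz|^{-d-2}$ for infinitely many $\bz$, and these points form an $\x$-subexponential sequence. By Lemma \ref{lem:ratio}, the points $\s=\bz-\N(t)$ form a typical sequence with $B(\s)\geqslant e^{-o(|\s|)}$. To each $\n$ we attach one of these points $\s$, in such a way that $|\s|\to+\infty$ and $|\s|=o(|\n|)$. Put
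\[
\kappa=\big\lfloor|\n|/|\s|\big\rfloor,\qquad \n'=\kappa\s+\N(t).
\]
Both $\n$ and $\s$ are typical, so $R:=|\n-\n'|=o(|\n|)$.

Take $\kappa$ budded trees counted by $B(\s)$, and plant each at the bud of the previous one. The result has size $\kappa\s$, and its weight is the product of the weights. The pieces can be recovered from it: along the path from the root to the bud, the number of individuals outside the current subtree increases strictly, and the junctions are where it equals $|\s|,2|\s|,\ldots$ Hence $B(\kappa\s)\geqslant B(\s)^{\kappa}$, and \eqref{cut} yields
\[
Z_{\x}(\n')\geqslant\frac{w(t)}{|\n'|}\,B(\s)^{\kappa}\geqslant e^{-o(|\n|)}.
\]

Next, there is some $\delta>0$ such that for all $\bz,\bz'\in\ZZ$ with $|\bz-\bz'|=1$,
\begin{equation}\label{step}
|\bz|\geqslant1/\delta\ \text{ and }\ Z_{\x}(\bz)\geqslant e^{-\delta|\bz|}\quad\Longrightarrow\quad Z_{\x}(\bz')\geqslant\tfrac12Z_{\x}(\bz).
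\end{equation}
Otherwise, counterexamples for $\delta=1,\frac12,\frac13,\ldots$ would form an $\x$-subexponential sequence violating \eqref{ratio}. Join $\n'$ to $\n$ by $R$ unit steps. For $|\n|$ large, every point $\bz$ of this path satisfies
\[
|\bz|\geqslant|\n|/2\geqslant1/\delta\qquad\text{and}\qquad 2^{-R}Z_{\x}(\n')\geqslant e^{-\delta|\n|/2}\geqslant e^{-\delta|\bz|}.
\]
By induction, \eqref{step} applies at each step, and $Z_{\x}(\n)\geqslant2^{-R}Z_{\x}(\n')\geqslant e^{-o(|\n|)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{lem:lower}, $Z(\n)>0$ eventually. By diagonal extraction, any subsequence has a further subsequence along which
\[
h(\x)=\lim\frac{Z_{\x}(\n)}{Z(\n)}\in[0,+\infty]
\]
exists for every $\x\in\NN$. By Lemmas \ref{lem:ratio} and \ref{lem:lower} (trivially if $\x=\z$), $Z_{\x}(\n+\s)/Z(\n)$ has the same limit for each fixed $\s$. We must show that $h(\x)=\x\cdot\bu$.

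Splitting the ancestors into two groups, and conditioning on the first generation, we have respectively
\begin{align*}
Z_{\x+\y}(\n)&\geqslant\sum_{|\s|<|\n|/2}\big(Z_{\x}(\s)Z_{\y}(\n-\s)+Z_{\y}(\s)Z_{\x}(\n-\s)\big),\\
Z_{\x}(\n)&=\sum_{\y\in\NN}\PP_{\x}(\X_1=\y)\,Z_{\y}(\n-\x).
\end{align*}
Divide by $Z(\n)$ and apply Fatou's lemma. Since $Z_{\x}$ and $Z_{\y}$ have total mass $1$, we obtain
\begin{equation}\label{super}
h(\x+\y)\geqslant h(\x)+h(\y),\qquad h(\x)\geqslant\EE_{\x}\big(h(\X_1)\big).
\end{equation}

Let $\bet=(h(\e_1),\ldots,h(\e_d))$. The definition of $Z$ gives $\bv\cdot\bet=1$, so $\bet$ is finite. The first inequality in \eqref{super} gives $h(\y)\geqslant\y\cdot\bet$, and the second then gives $\bet^T\geqslant\M\bet^T$. Hence $\bet=\bu$ by (b). The function $g(\x)=h(\x)-\x\cdot\bu$ is thus nonnegative and superadditive, and therefore nondecreasing. By \eqref{super} and (a), $\EE_{\e_1}(g(\X_k))\leqslant g(\e_1)=0$ for every $k$. So $g$ vanishes at each state that can be reached from $\e_1$. By (c), every $\x$ lies below such a state, and $g=0$.
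\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem:tilt} we may assume that the process is critical, and then $Z_{\x_0}(\n)>0$ eventually by Lemma \ref{lem:lower}. Let $\Phi$ be the genealogy up to generation $k=k_j$. Consider a possible value $\varphi$ of $\Phi$, with population $\y$ in generation $k$ and total size $\s$ in the earlier generations. By the branching property and Proposition \ref{prop},
\[
\PP_{\x_0}(\Phi=\varphi\mid\N=\n)=\PP_{\x_0}(\Phi=\varphi)\,\frac{Z_{\y}(\n-\s)}{Z_{\x_0}(\n)}
\longrightarrow\frac{\y\cdot\bu}{\x_0\cdot\bu}\,\PP_{\x_0}(\Phi=\varphi).
\]
By (a), these limits add up to $1$ over the countable set of all $\varphi$. The convergence therefore holds in total variation, by Scheff\'e's lemma. Summing over the $\varphi$ for which $\X_{k_1}=\x_1,\ldots,\X_{k_j}=\x_j$ gives \eqref{main}.
\end{proof}

\end{document}
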